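\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\an}{\mathrm{an}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\des}{\mathrm{de}}
\newcommand{\Des}{\mathrm{De}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\MWP}{\mathrm{MWP}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}

\title{Max-linear structural equation models with hidden nodes:\\
a short proof of the representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recursive max-linear models describe how large shocks spread through a directed
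acyclic graph, but hiding some of the nodes may take the remaining variables out of
the model class. Krali, Davison and Kl\"uppelberg characterised, in terms of
max-weighted paths, when the observed variables stay in the class. We give a short
and elementary proof of their theorem. Each node induces a partial order on its
observed descendants, and the path conditions say that each of these orders has a
least element. If so, every hidden innovation can be merged into that of one observed
node. If not, two innovations of any proposed model would be in a fixed ratio with
positive probability, which is impossible. The proof uses neither minimal
representations nor induction over generations, and gives necessity even for
representations in distribution. For regularly varying innovations the criterion
amounts to counting the atoms of the angular measure.
\end{abstract}

\noindent\emph{Keywords:} Bayesian network; directed acyclic graph; extreme value
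theory; hidden confounder; max-weighted path; recursive max-linear model

\section{Introduction and motivation}\label{sec:intro}

Floods and large financial losses often start at one site of a network and then reach
others, and graphical models for extremes aim to describe such transmission. The
recursive max-linear model (RMLM) of \citet{gk} does so on a directed acyclic graph
(DAG) $\D=(V,E)$, with $V$ finite, by setting
\begin{equation}\label{eq:sem}
X_i=Z_i\vee\bigvee_{k\in\pa(i)}c_{ik}X_k,\qquad i\in V.
\end{equation}
Here $\vee$ denotes the maximum, $\pa(i)$ is the set of parents of $i$, and the
weights $c_{ik}$ are positive. The $Z_i$ are \emph{innovations}, by which we always
mean independent random variables whose laws have no atoms and have support
$[0,\infty)$. The model is often written with $c_{ii}Z_i$ in place of $Z_i$. We absorb
the factor $c_{ii}>0$ into $Z_i$, which changes neither the model class nor the
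max-weighted paths defined below.

\citet{gkl} show which parameters of an RMLM are determined by its law, and
\citet{aklt} describe its conditional independence properties. Structure learning
under heavy tails is treated by \citet{kk} and, for classes of models that include
RMLMs, by \citet{bk} and \citet{routh}. Other approaches to extremes in networks use
undirected graphs \citep{eh} or linear structural equations \citep{gnecco}.

\subsection{Problem statement}

Suppose that only the variables $\bs X_O=(X_i)_{i\in O}$ are observed, for a
non-empty set $O\subset V$. When is $\bs X_O$ itself an RMLM? The main theorem of
\citet[Theorem~2.2]{kdk} answers this by four conditions on max-weighted paths. Its
proof, in their Appendix~B, is the only one we know. It starts from the minimal
representation of \citet[Theorem~6.7]{gk}, and obtains each implication by induction
over the generations of the observed graph, with cases for the routes by which a
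hidden innovation can enter two equations.

We instead fix one innovation and ask which observed nodes it reaches first along
max-weighted paths. The four conditions then become one: there must be at most one
such node. Sufficiency follows by regrouping a maximum, and necessity by letting the
chosen innovation dominate the others. The earlier necessity argument shows that the
noise terms of the minimal representation would share an innovation. Ours applies
directly to any proposed graph, weights and innovations.

Several ingredients have precedents. The merged innovations are those used by
\citet{kdk}; see Remark~\ref{rem:minrep}. For linear models, \citet{hoyer} merge
hidden noise variables into others, and \citet[Section~3]{saleh} show that this is
possible when all paths from a hidden node to the observed ones pass through one node,
and relate it to proportional columns of the mixing matrix. Our
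Definition~\ref{def:gate} is a max-linear analogue of their condition. The use of lower
bounds and atoms of the ratios $X_i/X_k$ comes from \citet[Section~3]{gkl}, and events
on which one innovation determines several nodes underlie the impact graphs of
\citet{aklt}. No result from these papers is assumed in the proof.

\subsection{Terminology}

All paths are directed, and a path passes through each of its nodes, including its
endpoints. The strict ancestors and descendants of $i$ form the sets $\an(i)$ and
$\des(i)$, and adding $i$ to them gives $\An(i)$ and $\Des(i)$. For a set of nodes we
take unions, so that, for instance, $\An(O)=\bigcup_{i\in O}\An(i)$. Nodes outside $O$
are hidden, and $V_0^O$ is the set of observed nodes $\ell$ with
$O\cap\an(\ell)=\emptyset$. An empty maximum equals zero.

\subsection{A motivating example}

Consider the confounded triangle discussed by \citet{kdk}, with node $3$ hidden and
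\[
X_3=Z_3,\qquad X_2=Z_2\vee X_3,\qquad X_1=Z_1\vee X_2\vee cX_3 .
\]
If $c\le1$, then $X_1=Z_1\vee X_2$, so $(X_1,X_2)$ is an RMLM with innovations $Z_1$
and $Z_2\vee Z_3$.

Now let $c>1$. In any RMLM for $(X_1,X_2)$ there is no edge $1\to2$, because $X_2/X_1$
can be arbitrarily small, and an edge $2\to1$ has weight at most one, because
$X_1=X_2$ with positive probability. When $Z_3$ is the largest innovation we have
$X_1=cX_2>X_2$, so neither variable takes its value from the other. Each must then
equal its own innovation, and two independent atom-free variables would have ratio $c$
with positive probability. Hence no such RMLM exists. The general proof follows this
example closely.

\subsection{Recursive max-linear models}

The weight of a path is the product of its edge weights, and equals one for a path of
length zero. Let $a_{iu}$ be the largest weight of a path from $u$ to $i$, with
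$a_{iu}=0$ if there is none, and call a path attaining it \emph{max-weighted}. Thus
$a_{ii}=1$, and $a_{iu}>0$ exactly when $u\in\An(i)$. Repeated substitution
in~\eqref{eq:sem} produces one term for each path ending at $i$, which gives the usual
solution formula \citep[Theorem~2.2]{gk}
\begin{equation}\label{eq:sol}
X_i=\bigvee_{u\in V}a_{iu}Z_u,\qquad i\in V.
\end{equation}
The product $a_{ik}a_{ku}$ is the largest weight of a path from $u$ to $i$ through
$k$, or zero if there is none, so
\begin{equation}\label{eq:tri}
a_{ik}a_{ku}\le a_{iu},\qquad i,k,u\in V.
\end{equation}
The following notation is that of \citet{kdk}.

\begin{definition}
We write $i\in\MWP^k(u)$ if some max-weighted path from $u$ to $i$ passes through $k$.
We write $(i,k)\in\MWP$ if $\An(i)\cap\An(k)$ is non-empty and $i\in\MWP^k(u)$ for
each of its elements $u$.
\end{definition}

\subsection{Organisation}

Section~\ref{sec:rep} introduces the partial orders and states the theorem.
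Section~\ref{sec:rv} draws a consequence for heavy-tailed models, and
Section~\ref{sec:conc} concludes. Appendix~\ref{app:proof} contains the complete proof
of the theorem, which uses only \eqref{eq:sol}, \eqref{eq:tri} and
Lemma~\ref{lem:order}.

\section{Representing the observed nodes by an RMLM}\label{sec:rep}

\subsection{Max-weighted paths and gates}

For $u\in\An(O)$ let $O_u=O\cap\Des(u)$, which is non-empty. For $k,i\in O_u$ define
\begin{equation}\label{eq:order}
k\preceq_u i\quad\Longleftrightarrow\quad a_{ik}a_{ku}=a_{iu}
\quad\Longleftrightarrow\quad i\in\MWP^k(u).
\end{equation}

\begin{lemma}\label{lem:order}
The relation $\preceq_u$ is a partial order on $O_u$, and the following are
equivalent: $O_u$ has a least element; any two distinct elements of $O_u$ have a
common lower bound; $O_u$ has only one minimal element.
\end{lemma}

\begin{proof}
The relation is reflexive because $a_{ii}=1$, and antisymmetric because
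$k\preceq_u i$ implies $k\in\An(i)$. If $k\preceq_u j\preceq_u i$, then
\eqref{eq:tri} gives $a_{iu}=a_{ij}a_{jk}a_{ku}\le a_{ik}a_{ku}\le a_{iu}$, so it is
transitive. The equivalences hold in any finite non-empty partially ordered set: a
least element bounds every pair, two distinct minimal elements have no common lower
bound, and every element lies above a minimal one.
\end{proof}

\begin{definition}\label{def:gate}
The least element of $O_u$, if there is one, is called the \emph{gate} of $u$ and is
denoted by $g(u)$.
\end{definition}

Thus every observed descendant of $u$ can be reached by a max-weighted path through
$g(u)$. An observed node is always its own gate.

\subsection{The representation theorem}

The equivalence of (R) and (P) below is Theorem~2.2 of \citet{kdk}.

\begin{theorem}\label{thm:main}
For an RMLM $\bs X$ on $\D$ and a non-empty set $O\subset V$, the following are
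equivalent.
\begin{enumerate}
\item[\rm(R)] The vector $\bs X_O$ satisfies equations of the form~\eqref{eq:sem} for
some DAG on $O$, some weights and some innovations.
\item[\rm(L)] The vector $\bs X_O$ has the same law as some RMLM with node set $O$.
\item[\rm(G)] Every node in $\An(O)$ has a gate.
\item[\rm(P)] The following path conditions hold.
  \begin{enumerate}
  \item[\rm(i)] Each $\ell\in V_0^O$ satisfies
    \begin{enumerate}
    \item[\rm(a)] $(i,\ell)\in\MWP$ whenever $i\in O\cap\des(\ell)$;
    \item[\rm(b)] $\an(\ell)\cap\an(j)=\emptyset$ whenever
    $j\in O\setminus\Des(\ell)$.
    \end{enumerate}
  \item[\rm(ii)] For each hidden $u\notin\an(V_0^O)$ and all distinct
  $i,j\in O\cap\des(u)$:
    \begin{enumerate}
    \item[\rm(a)] when $j\in\an(i)$, we have $i\in\MWP^j(u)$, or else
    $i,j\in\MWP^k(u)$ for some $k\in O\cap\an(j)$;
    \item[\rm(b)] when neither of $i,j$ is an ancestor of the other, we have
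    $i,j\in\MWP^k(u)$ for some $k\in O\cap\an(i)\cap\an(j)$.
    \end{enumerate}
  \end{enumerate}
\end{enumerate}
When these statements hold, a representation as in {\rm(R)} is
\begin{equation}\label{eq:reduced}
X_i=W_i\vee\bigvee_{k\in O\cap\an(i)}a_{ik}X_k,\qquad
W_i=\bigvee_{u:\,g(u)=i}a_{iu}Z_u,\qquad i\in O.
\end{equation}
\end{theorem}

There is no assumption on the tails of the innovations, and max-weighted paths need
not be unique. The original statement leaves $i\ne j$ implicit in (ii). It also
includes (i)(a) and (i)(b) in the definition of $V_0^O$, which gives the same set once
(i) holds.

The next remark, which is not needed for the proof, compares the two constructions.

\begin{remark}\label{rem:minrep}
In the minimal representation used by \citet{kdk}, the innovation of a hidden node $u$
appears in the equation for $i\in O$ exactly when $i$ is minimal in $O_u$. So (G) says
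that no innovation appears in two equations, and the noise terms of that
representation are then our $W_i$. Their graph is obtained from that
of~\eqref{eq:reduced} by deleting each edge $k\to i$ for which $a_{ik}=a_{ij}a_{jk}$
for a third observed node $j$. This leaves the maxima unchanged, since
$a_{ik}X_k\le a_{ij}X_j$ and $j$ comes strictly after $k$ in $\D$.
\end{remark}

\section{Regular variation of the observed vector}\label{sec:rv}

In this section only, suppose that $\mathbb P(Z_u>z)\sim s_uz^{-\alpha}$ as
$z\to\infty$, where $\alpha>0$ and $s_u>0$ for all $u\in V$. Write
$\bs a_u=(a_{iu})_{i\in O}$ and fix a norm. By the standard formula for max-linear
vectors \citep[Lemma~3]{foug}, $\bs X_O$ is regularly varying, with angular measure
proportional to
\begin{equation}\label{eq:ang}
\sum_{u\in\An(O)}s_u\|\bs a_u\|^\alpha\,\delta_{\bs a_u/\|\bs a_u\|}.
\end{equation}
Condition (G) can be read off from this measure without knowing $\D$.

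\begin{corollary}
The angular measure of $\bs X_O$ has at least $|O|$ atoms. It has exactly $|O|$ atoms
if and only if $\bs X_O$ can be represented as an RMLM.
\end{corollary}

\begin{proof}
Let $u\in\An(O)$ and $k\in O$. If $\bs a_u=\lambda\bs a_k$ with $\lambda>0$, then
entry $k$ gives $\lambda=a_{ku}$, so $k$ is the gate of $u$ by~\eqref{eq:order}.
Conversely, if $k=g(u)$, then $a_{iu}=a_{ik}a_{ku}$ for $i\in O_u$, and for
$i\in O\setminus O_u$ both sides vanish by~\eqref{eq:tri}. Thus $u$ and $k$ give the
same atom in~\eqref{eq:ang} exactly when $k$ is the gate of $u$. The observed nodes
therefore give $|O|$ distinct atoms, and there are no others if and only if (G) holds.
\end{proof}

\section{Conclusions}\label{sec:conc}

Whether a partially observed RMLM remains an RMLM can be decided one hidden node at a
time: each hidden node with observed descendants must have a gate. This gives a short
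proof of the characterisation of \citet{kdk}, shows that pathwise and distributional
representability coincide, and yields a criterion in terms of the angular measure. We
have not revisited their statistical methods or limit theorems.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

Clearly (R) implies (L). We show that (P) is a restatement of (G), that (G) implies
(R), and that (L) implies (G).

\begin{proof}[\bf Proof that (P) is equivalent to (G)]
Let $\ell\in V_0^O$, so that every $u\in\an(\ell)$ is hidden. Condition (i)(b) says
that $O_u\subseteq\Des(\ell)$ for all such $u$, and (i)(a) says that $\ell\preceq_u i$
for all such $u$ and all $i\in O\cap\des(\ell)$. Together they say that $\ell$ is the
gate of every $u\in\an(\ell)$. Having no observed ancestor, $\ell$ is minimal in
$O_u$, so no other node could be that gate. Hence (i) holds if and only if every node
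in $\an(V_0^O)$ has a gate.

Now let $u\in\An(O)\setminus\an(V_0^O)$ be hidden. A common lower bound of distinct
$i,j\in O_u$ must lie in $O\cap\An(i)\cap\An(j)$. This set equals
$\{j\}\cup(O\cap\an(j))$ in case (ii)(a) and $O\cap\an(i)\cap\an(j)$ in case (ii)(b),
and up to exchanging $i$ and $j$ there is no other case. So, by~\eqref{eq:order},
condition (ii) for $u$ says that any two distinct elements of $O_u$ have a common
lower bound, which by Lemma~\ref{lem:order} means that $u$ has a gate. Finally, (ii)
is void for $u\notin\An(O)$, and observed nodes always have gates.
\end{proof}

\begin{proof}[\bf Proof that (G) implies (R)]
The sets $\{u:g(u)=i\}$, $i\in O$, are disjoint, and non-empty because $g(i)=i$. The
$W_i$ in~\eqref{eq:reduced} are therefore independent. Their distribution functions
are finite products of continuous functions that vanish at zero and increase strictly
on $[0,\infty)$, so the $W_i$ are innovations.

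By \eqref{eq:sol} and \eqref{eq:tri} we have $X_i\ge W_i$ and $X_i\ge a_{ik}X_k$.
Conversely, for $u\in\An(i)$ and $k=g(u)$, the term $a_{iu}Z_u=a_{ik}a_{ku}Z_u$
of~\eqref{eq:sol} is at most $W_i$ if $k=i$, and at most $a_{ik}X_k$ if
$k\in O\cap\an(i)$. This proves~\eqref{eq:reduced}, whose graph is acyclic because its
edges follow paths of $\D$.
\end{proof}

\begin{proof}[\bf Proof that (L) implies (G)]
Suppose that $\bs X_O$ has the law of a vector $\bs Y$ satisfying
\begin{equation}\label{eq:Y}
Y_i=Z_i'\vee\bigvee_{k\in O\setminus\{i\}}b_{ik}Y_k,\qquad i\in O,
\end{equation}
with innovations $Z_i'$ and weights $b_{ik}\ge0$, where absent edges have weight zero.
For $u\in V$ and $\eps>0$, let $F_{u,\eps}$ be the event that $Z_u>1$ and
$a_{iv}Z_v<\eps$ for all $i\in V$ and $v\ne u$. It has positive probability, by
independence and full support, and on it \eqref{eq:sol} gives
\begin{equation}\label{eq:dom}
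a_{iu}Z_u\le X_i\le(a_{iu}\vee\eps)Z_u,\qquad i\in V.
\end{equation}
For distinct $i,k\in O$, equation~\eqref{eq:Y} implies that $b_{ik}X_k\le X_i$ almost
surely. On $F_{k,\eps}$ this yields $b_{ik}\le a_{ik}\vee\eps$, and letting $\eps\to0$
gives $b_{ik}\le a_{ik}$.

Now let $u\in\An(O)$ and let $i$ be minimal in $O_u$. Then
\[
b_{ik}a_{ku}\le a_{ik}a_{ku}<a_{iu},\qquad k\in O\setminus\{i\},
\]
by \eqref{eq:tri} and minimality if $k\in O_u$, and because $a_{ku}=0$ otherwise. For
all small $\eps$, it follows from~\eqref{eq:dom} that
\begin{equation}\label{eq:strict}
X_i=a_{iu}Z_u>\bigvee_{k\in O\setminus\{i\}}b_{ik}X_k\qquad\text{on }F_{u,\eps}.
\end{equation}
If $u$ has no gate, then by Lemma~\ref{lem:order} there is a second minimal element
$j\ne i$, and \eqref{eq:strict} holds for $j$ too. So with positive probability
$\bs X_O$, and hence also $\bs Y$, lies in the Borel set
\[
\Big\{\bs x\in[0,\infty)^O:\ \frac{x_i}{a_{iu}}=\frac{x_j}{a_{ju}},\quad
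x_m>\bigvee_{k\in O\setminus\{m\}}b_{mk}x_k\ \text{ for }m\in\{i,j\}\Big\}.
\]
When $\bs Y$ lies in this set, \eqref{eq:Y} forces $Y_i=Z_i'$ and $Y_j=Z_j'$. Thus
$\mathbb P(Z_i'/a_{iu}=Z_j'/a_{ju})>0$, which is impossible for independent atom-free
variables. Hence $u$ has a gate.
\end{proof}

\end{document}
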